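\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{id}

\title{Prime ideals in the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

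\begin{document}

\begin{abstract}
Let $A$ be the mod $p$ Steenrod algebra. We determine all prime two-sided ideals of $A$, homogeneous or not.
For $p=2$ they form the single chain $(\Sq^{2^i}: i<n)$, where $0\leq n\leq\infty$.
For odd $p$ there are two chains, $(\beta, P^{p^i}: i<n)$ and $(P^{2p^i}: i<n)$.
The nonzero members of the second chain are not Hopf ideals, and arise from an embedding of $A/(P^2)$ in the ring of $2\times 2$ matrices over $A$.
We also show that every finitely generated ideal of $A$ contains a power of its prime radical.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Let $\kk$ be a field of characteristic $p>0$, and let $A$ be the {\em Steenrod algebra} with coefficients in $\kk$.
If $p$ is odd, $A$ is generated by the Bockstein $\beta$ and the reduced powers $P^r$; if $p=2$, it is generated by the squares $\Sq^r$.
Our subject is the prime spectrum of $A$. Ideals are always two-sided, and are not assumed to be homogeneous.

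The algebra $A$ is a union of finite-dimensional local algebras, so its augmentation ideal is nil and is its only primitive ideal.
A commutative ring with a nil maximal ideal has only one prime.
It is therefore striking that $A$ is a prime ring. This is due to Kashkarev for $p=2$ and to Stephens for odd $p$; see \cite{St}, where it is also shown that $A$ has arbitrarily long chains of primes.
The homogeneous Hopf ideals of $A$ are understood through the classification of sub-Hopf algebras by Adams and Margolis \cite{AM}.
These results leave open the problem of finding all the primes of $A$, and in particular of deciding whether they are all Hopf ideals.
We know of no earlier solution.

The answer depends on the parity of $p$. For $0\leq n\leq\infty$, define ideals of $A$ by
\begin{align*}
\fp_n&=(\Sq^{2^i}: 0\leq i<n) &&\text{if $p=2$,}\\
\fp_n&=(\beta)+(P^{p^i}: 0\leq i<n), \qquad \fq_n=(P^{2p^i}: 0\leq i<n) &&\text{if $p$ is odd.}
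\end{align*}
Thus the zero ideal is $\fp_0$ when $p=2$ and $\fq_0$ when $p$ is odd, and $\fp_\infty$ is the augmentation ideal. We prove:

\begin{theorem}\label{ithm1}
(Corollary~\ref{cor:even}, Theorem~\ref{thm:odd})
\begin{itemize}
\item[(a)] If $p=2$, the prime ideals of $A$ are exactly $\fp_0\subsetneq\fp_1\subsetneq\dots\subsetneq\fp_\infty$.
\item[(b)] If $p$ is odd, the prime ideals of $A$ are exactly the $\fp_n$ and the $\fq_n$, for $0\leq n\leq\infty$.
They are distinct, and the only inclusions among them are $\fp_m\subseteq\fp_n$, $\fq_m\subseteq\fq_n$ and $\fq_m\subseteq\fp_n$ for $m\leq n$.
\end{itemize}
\end{theorem}

The $\fp_n$ are classical Hopf ideals, while $\fq_n$ is not a Hopf ideal for any $n\geq 1$.
The second chain is explained by a self-similarity of the odd-primary Steenrod algebra.

\begin{theorem}\label{ithm2}
(Theorem~\ref{thm:Phi})
If $p$ is odd, then
\[ A/(P^2)\cong\left\{\begin{pmatrix} a_{11}&a_{12}\\ a_{21}&a_{22}\end{pmatrix}\in M_2(A) \ : \ a_{12}\in(\beta), \ a_{11}-a_{22}\in(\beta)\right\}.\]
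\end{theorem}

We then consider ideals which need not be prime. Although $A$ does not satisfy the ascending chain condition even on prime ideals, we show:

\begin{theorem}\label{ithm3}
(Theorem~\ref{thm:radical})
A proper ideal of $A$ has at most two minimal primes. If it is finitely generated, then it contains a power of its prime radical.
\end{theorem}

This tells us what the vanishing of one operation implies about the others.
For example, for odd $p$ the relation $P^r=0$ forces all composites involving sufficiently many Bocksteins to vanish if and only if every base $p$ digit of $r$ is $0$ or $1$; see Corollary~\ref{cor:digits}.

The main step is to conjugate a relation by operations of very high degree, so that it becomes multilinear in new primitive elements.
Bracketing with generators of high degree in order to make a relation linear in a new variable is a technique used for the Witt algebra by Petukhov and Sierra \cite[Section~2.3]{PS}; see also Iyudu and Sierra \cite{IS}.
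Lemma~\ref{lem:multilinear} is a form of it for divided powers.
The other ingredient is a contracting homomorphism from an algebra to a matrix ring over itself, a device familiar from the work of Sidki \cite{Si} and Bartholdi \cite{Ba} on algebras associated to groups acting on trees.
The proofs rely only on Milnor's description of $A$ in \cite{Mi}.

The paper is arranged as follows. Section~\ref{MILNOR} contains notation and a conjugation formula.
In Section~\ref{NONZERO} we show that every nonzero ideal contains a product of certain standard ideals, and deduce Theorem~\ref{ithm1}(a).
In Section~\ref{QUOTIENT} we prove Theorems~\ref{ithm2} and~\ref{ithm1}(b), and in Section~\ref{RADICAL} we prove Theorem~\ref{ithm3}.

\section{The Milnor basis}\label{MILNOR}

We first recall the structure of $A$, and then compute the effect of certain conjugations.
Throughout, $\NN$ contains $0$. If $p=2$ we write $P^r=\Sq^r$, and anything involving $\beta$, $Q_t$ or $\tau_t$ is to be omitted.

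\subsection{Notation}
The facts in this paragraph are from \cite{Mi}.
The graded dual of $A$ is the Hopf algebra
\[ A_*=\kk[\xi_1,\xi_2,\dots]\otimes\Lambda[\tau_0,\tau_1,\dots],\]
with $\xi_0=1$ and coproduct
\beq\label{coproduct}
\Delta(\xi_n)=\sum_{i=0}^n\xi_{n-i}^{p^i}\otimes\xi_i,\qquad
\Delta(\tau_n)=\tau_n\otimes 1+\sum_{i=0}^n\xi_{n-i}^{p^i}\otimes\tau_i.
\eeq
For odd $p$, the degrees of $\xi_n$ and $\tau_n$ are $2p^n-2$ and $2p^n-1$.
With respect to the monomial basis, let $Q_t$ be dual to $\tau_t$ and let $P^R$ be dual to $\xi_1^{r_1}\xi_2^{r_2}\cdots$, where $R=(r_1,r_2,\dots)$.
Then $Q_0=\beta$ and $P^{(r,0,0,\dots)}=P^r$.
The elements $Q_0^{\epsilon_0}Q_1^{\epsilon_1}\cdots P^R$ with $\epsilon_i\in\{0,1\}$ form the {\em Milnor basis} of $A$, which is dual to the monomial basis up to signs.
The $Q_t$ generate an exterior algebra. The $P^R$ span the subalgebra $\sP$ generated by the $P^r$, whose dual is $\sP_*=\kk[\xi_1,\xi_2,\dots]$; if $p=2$ then $\sP=A$.
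Writing $\Delta_t$ for the sequence with $1$ in position $t$ and $0$ elsewhere, we have
\beq\label{PQ}
P^RQ_k-Q_kP^R=\sum_{j\geq 1}Q_{k+j}P^{R-p^k\Delta_j},
\eeq
where a term is zero if its sequence has a negative entry.

For $t\geq 1$ let $x_t=P^{\Delta_t}$. By \eqref{coproduct}, left multiplication by $x_t$ on $\sP$ is the transpose of $\del/\del\xi_t$, so
\beq\label{xP}
x_tP^R=(r_t+1)P^{R+\Delta_t}.
\eeq
Hence the $x_t$ commute, $x_t^p=0$, and $x_1^2=2P^2$.
By \eqref{PQ}, $x_t$ commutes with $Q_k$ for $k\geq 1$.
Thus the $x_t$ and $Q_t$ with $t\geq 1$ generate a supercommutative subalgebra of $A$, which we call $E$.

The transpose of the Hopf algebra map $\xi_t\mapsto\xi_t^p$ is a surjective algebra homomorphism
\[ V:\sP\to\sP,\qquad V(P^R)=\begin{cases}P^{R/p}&\text{if $p$ divides every $r_t$,}\\ 0&\text{otherwise.}\end{cases}\]
By \eqref{xP}, we have $\ker V=\sum_t x_t\sP$.

If $p$ is odd, let $a\mapsto\bar a$ be the automorphism of $A$ which is $(-1)^n$ in degree $n$, and put $\delta(a)=a\beta-\beta\bar a$. From the definition and \eqref{PQ},
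\beq\label{delta}
\delta(ac)=a\delta(c)+\delta(a)\bar c,\qquad \delta(Q_t)=0,\qquad \delta(P^R)=\sum_{j\geq 1}Q_jP^{R-\Delta_j}.
\eeq
In particular $\delta(x_t)=Q_t$.

\subsection{Conjugation}
Let $H$ be either $\sP$ or $A$, let $H_*$ be its graded dual, and let $\fm$ be the augmentation ideal of $H_*$.
Given integers $1\leq u_1<\dots<u_d$, set
\beq\label{g}
g=\sum_{n_1,\dots,n_d\geq 0}P^{n_1\Delta_{u_1}+\dots+n_d\Delta_{u_d}}\lambda_1^{n_1}\cdots\lambda_d^{n_d}\in H[[\lambda_1,\dots,\lambda_d]],
\eeq
where the $\lambda_i$ are central variables. This series is invertible.
If $\theta$ lies in an ideal of $H$, then so does every coefficient of $g\theta g^{-1}$.

\begin{lemma}\label{lem:gamma}
There is an algebra homomorphism $\gamma:H_*\to H_*[\lambda_1,\dots,\lambda_d]$ such that
$\langle g\theta g^{-1},f\rangle=\langle\theta,\gamma(f)\rangle$ for all $\theta\in H$ and $f\in H_*$. It satisfies
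\begin{align*}
\gamma(\xi_n)&\equiv\xi_n+\sum_{i:\,u_i<n}\lambda_i^{p^{n-u_i}}\xi_{n-u_i}\quad\text{modulo }(\xi_j^{p^{u_1}}:j\geq 1),\\
\gamma(\tau_n)&=\tau_n+\sum_{i:\,u_i\leq n}\lambda_i^{p^{n-u_i}}\tau_{n-u_i}.
\end{align*}
\end{lemma}
\begin{proof}
As a functional on $H_*$, the series $g$ is the algebra homomorphism which sends $\xi_{u_i}$ to $\lambda_i$ and all other generators to $0$.
Its inverse is the algebra homomorphism $g'=g\circ\chi$, where $\chi$ is the antipode.
Take
\[\gamma=(g\otimes\id\otimes g')\circ(\Delta\otimes\id)\circ\Delta.\]
When $p$ is odd, $g$ and $g'$ vanish in odd degrees, so no signs arise, and the formula for $\gamma(\tau_n)$ is immediate from \eqref{coproduct}.
For $n\geq 1$ we have
\[\gamma(\xi_n)=\sum_{i+j+k=n}g(\xi_i)^{p^{j+k}}\,\xi_j^{p^k}\,g'(\xi_k).\]
The terms with $j=0$ add up to $\langle gg^{-1},\xi_n\rangle=0$.
If $0<k<u_1$ then $g'(\xi_k)=0$, because $\chi(\xi_k)$ is a polynomial in $\xi_1,\dots,\xi_k$ with no constant term.
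The terms with $j\geq 1$ and $k\geq u_1$ lie in the stated ideal, and those with $j\geq 1$ and $k=0$ give the formula.
\end{proof}

When $d=1$ we write $g_u=\sum_nP^{n\Delta_u}\lambda^n$. The $x_t$ and $Q_t$ form a basis for the elements of $H$ which vanish on $1$ and on $\fm^2$, and $\gamma(\fm)\subseteq\fm[\lambda]$. Lemma~\ref{lem:gamma} therefore gives
\beq\label{raise}
g_ux_tg_u^{-1}=x_t+\lambda^{p^t}x_{t+u},\qquad g_uQ_tg_u^{-1}=Q_t+\lambda^{p^t}Q_{t+u}.
\eeq
Let $\del_{t,u}(a)$ denote the coefficient of $\lambda^{p^t}$ in $g_uag_u^{-1}$. The operators $\del_{t,u}$ preserve every ideal of $H$.

\subsection{Normal subspaces}
We call a subspace $W$ of $H$ {\em normal} if $HW=WH$. In this case $HW$ is an ideal, and $(HW)^m=HW^m$.
For $t\geq 1$ let $X_t=\spn(x_i:i\geq t)$. If $p$ is odd, let $\omega_{ij}=x_iQ_j+x_jQ_i$ for $i,j\geq 1$, and put
\[ Y_t=\spn(Q_i:i\geq t)\quad(t\geq 0),\qquad \Omega_t=\spn(\omega_{ij}:i,j\geq t)\quad(t\geq 1),\qquad Z=X_1^2+\Omega_1.\]

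\begin{lemma}\label{lem:normal}
\begin{itemize}
\item[(a)] $X_t$ is normal in $\sP$. If $p$ is odd, then $Y_t$, $\Omega_t$ and $Z$ are normal in $A$.
\item[(b)] $X_t$ is the smallest subspace which contains $x_t$ and is stable under $\del_{t,u}$ for all $u\geq 1$. If $p$ is odd, the same holds for $Y_t$, $X_t^2$ and $\Omega_t$, with $x_t$ replaced by $Q_t$, $x_t^2$ and $\omega_{tt}$ respectively.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{raise},
\beq\label{raise2}
g_u\omega_{ij}g_u^{-1}=\omega_{ij}+\lambda^{p^i}\omega_{i+u,j}+\lambda^{p^j}\omega_{i,j+u}+\lambda^{p^i+p^j}\omega_{i+u,j+u},
\eeq
and the products $x_ix_j$ satisfy the same formula.
So if $W$ is any of the subspaces in the lemma, conjugation by $g_u$ maps $W[[\lambda]]$ to itself. This map is the identity modulo $\lambda$, and is therefore bijective.
As $g_1=\sum_rP^r\lambda^r$, comparing coefficients in $g_1w=(g_1wg_1^{-1})g_1$ and $wg_1=g_1(g_1^{-1}wg_1)$ shows that $P^rW\subseteq W\sP$ and $WP^r\subseteq\sP W$.

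For odd $p$, \eqref{delta} gives $\delta(Q_i)=0$, $\delta(x_ix_j)=\omega_{ij}$ and $\delta(\omega_{ij})=0$.
Thus $Y_t$, $\Omega_t$ and $Z$ are stable under $\delta$ and under $a\mapsto\bar a$, and so satisfy $\beta W\subseteq WA$ and $W\beta\subseteq AW$. This proves (a).

For (b), we have $\del_{t,u}(x_t)=x_{t+u}$ and $\del_{t,u}(Q_t)=Q_{t+u}$.
By \eqref{raise2}, $\del_{t,u}(\omega_{tt})=2\omega_{t,t+u}$, and $\del_{t,u}(\omega_{tj})=\omega_{t+u,j}$ for $j>t$. The argument for $X_t^2$ is identical.
\end{proof}

It follows that $\ker V=X_1\sP$ is the ideal of $\sP$ generated by $P^1$. For odd $p$ we write $\fb=(\beta)=\fp_0$, and we obtain
\beq\label{bq}
\fb=AY_0=Y_0A,\qquad A=\sP\oplus\fb,\qquad \fq_1=(P^2)=AZ=ZA.
\eeq

\section{Nonzero ideals}\label{NONZERO}

\subsection{Products of standard ideals}
The goal of this subsection is:

\begin{theorem}\label{thm:large}
\begin{itemize}
\item[(a)] For any $p$, every nonzero ideal of $\sP$ contains a power of $\ker V$.
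\item[(b)] If $p$ is odd, every nonzero ideal of $A$ contains a finite product of copies of $\fb$ and $\fq_1$.
\end{itemize}
\end{theorem}

The proof requires two lemmas, in which we treat both cases together.
If $H=\sP$, put $w_t=x_t$ and $W_t=X_t$. If $H=A$ and $p$ is odd, put $w_t=\omega_{tt}=2x_tQ_t$ and $W_t=\Omega_t$.

\begin{lemma}\label{lem:multilinear}
Every nonzero ideal $I$ of $H$ contains a product $w_{t_1}\cdots w_{t_d}$, where $d\geq 0$ and $t_{i+1}\geq t_i+2$ for all $i$.
\end{lemma}
\begin{proof}
Let $0\neq\theta\in I$. Since $\theta$ is nonzero on only finitely many monomials, there is a largest $d$ with $\langle\theta,\fm^d\rangle\neq 0$.
If $d=0$ then $1\in I$, so assume that $d\geq 1$.
We say that the generators $\xi_j$ and $\tau_j$ have {\em index} $j$.
Choose generators $z_1,\dots,z_d$, of indices $j_1,\dots,j_d$, with $\langle\theta,z_1\cdots z_d\rangle\neq 0$.
Choose $n$ so large that $\theta$ vanishes on the ideal $K$ of $H_*$ generated by the generators of index $>n$ and by all $\xi_j^{p^n}$ with $j\geq 1$. Then $j_i\leq n$ for all $i$.

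Define $g$ by \eqref{g} with $u_i=i(n+2)$. By Lemma~\ref{lem:gamma}, modulo $K$ the map $\gamma$ fixes the generators of index at most $n$, it acts by
\[\xi_{j+u_i}\mapsto\lambda_i^{p^j}\xi_j\quad(1\leq j\leq n),\qquad \tau_{j+u_i}\mapsto\lambda_i^{p^j}\tau_j\quad(0\leq j\leq n),\]
and it sends all other generators to $0$.

Let $\theta'\in I$ be the coefficient of $\prod_i\lambda_i^{p^{j_i}}$ in $g\theta g^{-1}$, and let $t_i=j_i+u_i$. Then $t_1\geq 1$ and $t_{i+1}\geq t_i+2$.
Suppose that $f$ is a monomial with $\langle\theta',f\rangle\neq 0$.
As $\theta$ vanishes on $\fm^{d+1}$, the monomial $f$ has at most $d$ factors.
Each factor contributes a power of at most one $\lambda_i$, and every $\lambda_i$ has to occur.
Therefore $f$ has exactly $d$ factors, and comparing exponents shows that their indices are $t_1,\dots,t_d$.
Moreover, $\theta'$ is nonzero on the monomial obtained from $z_1\cdots z_d$ by adding $u_i$ to the index of $z_i$ for each $i$.

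By \eqref{xP}, it follows that $\theta'$ is a nonzero linear combination of products $y_1\cdots y_d$ with $y_i\in\{x_{t_i},Q_{t_i}\}$.
If $H=\sP$, only $x_{t_1}\cdots x_{t_d}$ occurs and we are done.
Otherwise choose, among the products occurring in $\theta'$, one for which the set $S=\{i:y_i=x_{t_i}\}$ is maximal under inclusion.
Multiplication by $\prod_{i\in S}Q_{t_i}\prod_{i\notin S}x_{t_i}$ kills all the others, since each of them contains $Q_{t_i}$ for some $i\in S$.
It sends the chosen product to a nonzero scalar multiple of $w_{t_1}\cdots w_{t_d}$.
\end{proof}

\begin{lemma}\label{lem:spread}
If an ideal $I$ of $H$ contains $w_{t_1}\cdots w_{t_d}$, where $t_{i+1}\geq t_i+2$ for all $i$, then it contains $W_{t_1}\cdots W_{t_d}$.
\end{lemma}
\begin{proof}
We induct on $d$, the case $d=0$ being trivial. Let $t=t_d$ and $y=w_{t_1}\cdots w_{t_{d-1}}$.
By \eqref{raise} and \eqref{raise2}, $g_uyg_u^{-1}$ is a polynomial in $\lambda$ with constant term $y$ and of degree at most $2\sum_{i<d}p^{t_i}<p^t$.
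If $w\in W_t$, then $g_uwg_u^{-1}$ is a polynomial in $\lambda^{p^t}$. Hence
\[\del_{t,u}(yw)=y\,\del_{t,u}(w)\qquad\text{for all $w\in W_t$ and $u\geq 1$.}\]
Since $yw_t\in I$, Lemma~\ref{lem:normal}(b) gives $yW_t\subseteq I$.
As $W_t$ is normal, $\{a\in H:aW_t\subseteq I\}$ is a two-sided ideal. It contains $y$, so by induction it contains $W_{t_1}\cdots W_{t_{d-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $I$ be a nonzero ideal of $H$. By Lemmas~\ref{lem:multilinear} and~\ref{lem:spread}, $I\supseteq(HW_t)^d$ for some $t$ and $d$.
A nonzero monomial in the $x_i$ has at most $(p-1)(t-1)$ factors $x_i$ with $i<t$.
Thus $X_1^m\subseteq\sP X_t$ for large $m$, and (a) follows since $\ker V=\sP X_1$.

For (b), the identity
\[ 2x_ix_jQ_k=x_i\omega_{jk}+x_j\omega_{ik}-x_k\omega_{ij}\]
shows that $Y_tX_t^2\subseteq A\Omega_t$.
For large $m$ we have $Y_0^m\subseteq AY_t$ and, since $Z\subseteq X_1E$, also $Z^m\subseteq X_1^mE\subseteq X_t^2E$.
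By \eqref{bq},
\[\fb^m\fq_1^m=AY_0^mZ^m\subseteq AY_tX_t^2E\subseteq A\Omega_t.\]
Hence $(\fb^m\fq_1^m)^d\subseteq I$.
\end{proof}

\subsection{The first chain of primes}

\begin{corollary}\label{cor:even}
The primes of $\sP$ are its augmentation ideal and the ideals $\ker V^n=(P^{p^i}:i<n)$ for $n\in\NN$.
Consequently, the strictly increasing chain of the $\fp_n$, for $0\leq n\leq\infty$, consists of all primes of $A$ if $p=2$, and of all primes of $A$ containing $\beta$ if $p$ is odd.
\end{corollary}
\begin{proof}
We know that $\ker V=(P^1)$ and $V(P^{p^{i+1}})=P^{p^i}$. By induction $\ker V^n$ has the stated generators, and it does not contain $P^{p^n}$.
Since $x_1\cdots x_m\neq 0$ for all $m$, no power of $\ker V$ is zero. By Theorem~\ref{thm:large}(a), $\sP$ is a prime ring.
As $\sP/\ker V^n\cong\sP$, every $\ker V^n$ is prime.
Applying Theorem~\ref{thm:large}(a) to this quotient, we see that a prime which strictly contains $\ker V^n$ contains $\ker V^{n+1}$.
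So a prime different from all the $\ker V^n$ contains their union, which is the augmentation ideal.
The last statement holds because $A/\fp_0\cong\sP$.
\end{proof}

\section{The quotient by $P^2$}\label{QUOTIENT}

In this section $p$ is odd. By Theorem~\ref{thm:large}(b), a nonzero prime of $A$ which does not contain $\beta$ must contain $P^2$.
We describe $A/(P^2)$, and use the description to find these primes.

\subsection{A matrix recursion}
Let $B$ be the span of the Milnor basis elements which do not involve $Q_0$. It is the subalgebra of $A$ dual to the Hopf algebra $A_*/(\tau_0)$.
By \eqref{coproduct}, the assignment $\xi_t\mapsto\xi_t^p$, $\tau_t\mapsto\tau_{t+1}$ defines a parity-preserving Hopf algebra map $A_*\to A_*/(\tau_0)$.
Its transpose is a surjective algebra homomorphism
\[\phi:B\to A,\qquad \phi(Q_t)=Q_{t-1}\quad(t\geq 1),\qquad \phi(P^R)=V(P^R).\]
Inspecting the Milnor basis, we find that $\ker\phi=X_1B$.

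Now $A=B\oplus\beta B$ is a free right $B$-module with basis $1,\beta$, so left multiplication gives a homomorphism $A\to M_2(B)$.
Applying $\phi$ to the entries, we obtain a homomorphism
\[\Phi:A\to M_2(A).\]
For $a\in B$ we have $a\beta=\delta(a)+\beta\bar a$, and $\delta(a)\in B$ by \eqref{delta}. Thus
\beq\label{Phi}
\Phi(a+\beta c)=\begin{pmatrix}\phi(a)&\phi\delta(a)\\ \phi(c)&\phi(\bar a)+\phi\delta(c)\end{pmatrix}\qquad(a,c\in B).
\eeq
Let $e_{ij}$ be the matrix units and $\mathbf 1$ the identity matrix. Since $\delta(P^r)=Q_1P^{r-1}$, we have in particular
\beq\label{values}
\Phi(\beta)=e_{21},\qquad \Phi(x_t)=Q_{t-1}e_{12},\qquad
\Phi(P^r)=\begin{cases}P^{s}\mathbf 1&\text{if $r=ps$,}\\ \beta P^{s}e_{12}&\text{if $r=ps+1$,}\\ 0&\text{otherwise.}\end{cases}
\eeq

\begin{theorem}\label{thm:Phi}
The kernel of $\Phi$ is $\fq_1=(P^2)$, and its image is
\[ T=\{(a_{ij})\in M_2(A): a_{12}\in\fb,\ a_{11}-a_{22}\in\fb\}.\]
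\end{theorem}
\begin{proof}
We have $\phi\delta(B)\subseteq\fb$ by \eqref{delta}, and all elements of odd degree lie in $\fb$. So $\Phi(A)\subseteq T$.
For $a\in B$ we have $\Phi(x_ta)=Q_{t-1}\phi(\bar a)e_{12}$, and hence $\Phi(A)$ contains $Y_0Ae_{12}=\fb e_{12}$.
Multiplying by $e_{21}$ on one or both sides shows that $M_2(\fb)\subseteq\Phi(A)$.
The first column of \eqref{Phi} is arbitrary, so $\Phi(A)=T$.

By \eqref{values}, $P^2\in\ker\Phi$. Conversely, if $a+\beta c\in\ker\Phi$, then $a$ and $c$ both lie in $\ker\phi\cap\ker\phi\delta$.
By \eqref{bq}, it is enough to show that this intersection is contained in $ZB$.
Consider the surjective linear map
\[\mu:X_1\otimes B\to Y_0\otimes A,\qquad x_t\otimes c\mapsto Q_{t-1}\otimes\phi(\bar c),\]
whose kernel is $X_1\otimes X_1B$.
Let $a\in\ker\phi\cap\ker\phi\delta$, and write $a=\sum_tx_tc_t$ with $c_t\in B$. By \eqref{delta},
\[0=\phi\delta(a)=\sum_tQ_{t-1}\phi(\bar c_t),\]
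so $\mu(\sum_tx_t\otimes c_t)$ lies in the kernel of the multiplication map $Y_0\otimes A\to A$.
Now $A$ is a free left module over the exterior algebra on $Y_0$, which is defined by the relations $Q_iQ_j+Q_jQ_i=0$ because $p$ is odd.
The kernel of multiplication is therefore spanned by the tensors $Q_i\otimes Q_jc+Q_j\otimes Q_ic$ with $i,j\geq 0$ and $c\in A$.
These are the images under $\mu$ of the tensors $x_i\otimes Q_jc+x_j\otimes Q_ic$ with $i,j\geq 1$ and $c\in B$.
Thus $\sum_tx_t\otimes c_t$ is a sum of tensors of the latter form and an element of $X_1\otimes X_1B$.
Multiplying out, $a\in\Omega_1B+X_1^2B=ZB$.
\end{proof}

The ideal $\Phi(\fb)$ of $T$ is generated by $e_{21}$. It is contained in $Ae_{21}+M_2(\fb)$, and it contains $M_2(\fb)e_{21}M_2(\fb)$. Hence
\beq\label{compare}
\Phi(\fb^2)\subseteq M_2(\fb),\qquad M_2(\fb^2)\subseteq\Phi(\fb).
\eeq

\begin{lemma}\label{lem:shift}
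For $0\leq n\leq\infty$ we have $\Phi^{-1}(M_2(\fq_n))=\fq_{n+1}$, where $\infty+1=\infty$.
\end{lemma}
\begin{proof}
Let $J=\fq_n$. Since $\ker\Phi\subseteq\fq_{n+1}$, we must show that $\Phi(\fq_{n+1})=T\cap M_2(J)$.
By \eqref{values}, $\Phi(\fq_{n+1})$ is the ideal of $T$ generated by the $P^{2p^i}\mathbf 1$ with $i<n$, and so lies in $M_2(J)$.
As $T$ contains $A\mathbf 1$, $e_{21}$ and $M_2(\fb)$, we have
\[\Phi(\fq_{n+1})\supseteq J\mathbf 1+Je_{21}+M_2(\fb J+J\fb).\]
The generators of $J$ lie in $\sP$ and $A=\sP\oplus\fb$, so $J=(J\cap\sP)\oplus(\fb J+J\fb)$.
Thus $J\cap\fb=\fb J+J\fb$, and the right-hand side above is $T\cap M_2(J)$.
\end{proof}

Applying $\Phi$ repeatedly to matrix entries gives homomorphisms $\Phi^n:A\to M_{2^n}(A)$. By Lemma~\ref{lem:shift} and \eqref{compare},
\beq\label{iterate}
\ker\Phi^n=\fq_n,\quad (\Phi^n)^{-1}(M_{2^n}(\fq_\infty))=\fq_\infty,\quad
\Phi^n(\fb^{2^n})\subseteq M_{2^n}(\fb),\quad M_{2^n}(\fb^{2^n})\subseteq\Phi^n(\fb).
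\eeq

\begin{lemma}\label{lem:contract}
For every $\theta\in A$, the matrix $\Phi^n(\theta)$ has entries in $\kk$ for all large $n$.
\end{lemma}
\begin{proof}
Let $A_{\leq D}$ be the span of the homogeneous elements of degree at most $D$.
The map $\delta$ raises degrees by one, and $\phi$ sends a Milnor basis element of degree $D$ into $A_{\leq D/p}$.
So if $\theta\in A_{\leq D}$, the entries of $\Phi(\theta)$ lie in $A_{\leq(D+1)/p}$.
As $(D+1)/p<D$ for $D\geq 1$, and $\Phi(1)=\mathbf 1$, the result follows.
\end{proof}

\subsection{The second chain of primes}
We can now complete the classification.

\begin{theorem}\label{thm:odd}
The primes of $A$ which do not contain $\beta$ are exactly the $\fq_n$, for $0\leq n\leq\infty$.
Each of the inclusions $\fq_m\subseteq\fq_n$ and $\fq_m\subseteq\fp_n$ holds if and only if $m\leq n$.
\end{theorem}

We need the following instance of the standard correspondence between the primes of two rings with a common ideal.

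\begin{lemma}\label{lem:common}
The primes of $A$ which contain $\fq_1$ but not $\fb$ are exactly the ideals $\Phi^{-1}(M_2(J))$, where $J$ is a prime of $A$ not containing $\fb$.
\end{lemma}
\begin{proof}
Let $S=M_2(A)$ and $M=M_2(\fb)$, so that $M$ is an ideal of both $S$ and $T$.
By Theorem~\ref{thm:Phi} and \eqref{compare}, $\Phi$ identifies the primes of $A$ containing $\fq_1$ but not $\fb$ with the primes of $T$ not containing $M$.
The primes of $S$ not containing $M$ are the $M_2(J)$ with $J$ as in the statement.

Let $N$ be a prime of $S$ not containing $M$, and let $I,I'$ be ideals of $T$ with $II'\subseteq N$.
Then $MIM$ and $MI'M$ are ideals of $S$ whose product lies in $N$, so one of them, say $MIM=M(SIS)M$, lies in $N$.
Thus $I\subseteq N$, and $N\cap T$ is a prime of $T$ not containing $M$.

Conversely, let $N'$ be a prime of $T$ not containing $M$, and put $N=\{s\in S:MsM\subseteq N'\}$.
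This is an ideal of $S$, and $N\cap T=N'$ because $N'$ is prime. In particular $M\not\subseteq N$.
If $I,I'$ are ideals of $S$ with $II'\subseteq N$, then $MIM$ and $MI'M$ are ideals of $T$ whose product lies in $MII'M\subseteq N'$.
One of them lies in $N'$, so $I\subseteq N$ or $I'\subseteq N$. Hence $N$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Each $\omega_{tt}$ lies in $\fb\cap\fq_1$, and $\omega_{11}\omega_{22}\cdots\omega_{kk}\neq 0$ for all $k$.
So no product of copies of $\fb$ and $\fq_1$ is zero, and Theorem~\ref{thm:large}(b) recovers the fact that $\fq_0=(0)$ is prime.
By Lemmas~\ref{lem:shift} and~\ref{lem:common} and induction, $\fq_n$ is a prime not containing $\beta$ for every $n\in\NN$.

We next consider $\fq_\infty$, which is a proper ideal. By \eqref{Phi},
\[\Phi(Q_0Q_1\cdots Q_k)=Q_0Q_1\cdots Q_{k-1}\,e_{21},\]
so Lemma~\ref{lem:shift} and induction show that $Q_0Q_1\cdots Q_k\notin\fq_\infty$. Thus $\fq_\infty$ contains no power of $\fb$.
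Let $\theta,\eta\notin\fq_\infty$. By Lemma~\ref{lem:contract} and \eqref{iterate}, there is $n$ such that $\Phi^n(\theta)$ and $\Phi^n(\eta)$ are nonzero matrices over $\kk$.
Choose a matrix unit $e$ with $\Phi^n(\theta)e\Phi^n(\eta)\neq 0$, and an element $c\in\fb^{2^n}\setminus\fq_\infty$.
By \eqref{iterate}, $ce=\Phi^n(\zeta)$ for some $\zeta\in A$.
Some entry of $\Phi^n(\theta\zeta\eta)$ is then a nonzero scalar multiple of $c$, so $\theta\zeta\eta\notin\fq_\infty$. Therefore $\fq_\infty$ is prime.

Now let $J_0$ be any prime not containing $\fb$, and suppose that we have defined a prime $J_n$ not containing $\fb$.
If $J_n\neq 0$, then $\fq_1\subseteq J_n$ by Theorem~\ref{thm:large}(b), and Lemma~\ref{lem:common} gives a prime $J_{n+1}$, not containing $\fb$, with $J_n=\Phi^{-1}(M_2(J_{n+1}))$.
Whenever $J_n$ is defined we have
\[ J_0=(\Phi^n)^{-1}(M_{2^n}(J_n)).\]
If some $J_n$ is zero, then $J_0=\fq_n$.
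If not, $J_0$ contains $\fq_n$ for all $n\in\NN$, and so contains $\fq_\infty$.
In this case let $\theta\in J_0$. For large $n$ the entries of $\Phi^n(\theta)$ lie in $J_n\cap\kk=0$, so $\theta\in\fq_n$. Hence $J_0=\fq_\infty$.

Finally, for $n\in\NN$ and $r\geq 1$, Corollary~\ref{cor:even} shows that $P^r\in\fp_n$ if and only if $p^n\nmid r$.
Thus $\fq_n\subseteq\fp_n$ and $P^{2p^n}\notin\fp_n$, which gives the statement on inclusions.
\end{proof}

Corollary~\ref{cor:even} and Theorem~\ref{thm:odd} together prove Theorem~\ref{ithm1}.

\begin{remark}
We have $P^1\notin\fq_\infty$, since $\Phi(P^1)=\beta e_{12}$. The coproduct of $P^2$ is $P^2\otimes 1+P^1\otimes P^1+1\otimes P^2$, so $\fq_n$ is not a Hopf ideal for $n\geq 1$.
\end{remark}

\begin{remark}
By Lemma~\ref{lem:contract}, the $\Phi^n$ stabilise to a homomorphism from $A$ to the infinite tensor product $\bigotimes_{i\geq 0}M_2(\kk)$, with kernel $\fq_\infty$.
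Writing $e^{(i)}$ for a matrix $e$ placed in the $i$th factor, \eqref{values} gives
\[\beta\mapsto e_{21}^{(0)},\qquad P^{p^i}\mapsto e_{12}^{(i)}e_{21}^{(i+1)}.\]
So $A/\fq_\infty$ acts on finite configurations of particles on $\NN$ with at most one particle at each site: $\beta$ creates a particle at $0$, and $P^{p^i}$ moves a particle from $i$ to $i+1$.
\end{remark}

\section{Radicals}\label{RADICAL}

We return to arbitrary $p$. The {\em prime radical} $\sqrt I$ of an ideal $I$ is the intersection of the primes containing it.

\begin{theorem}\label{thm:radical}
A proper ideal $I$ of $A$ has at most two minimal primes, and exactly one if $p=2$.
If $I$ is finitely generated as a two-sided ideal, then it contains a power of $\sqrt I$.
\end{theorem}

We will repeatedly use the following observation: if $I$ contains a product of ideals, it still does so after any factor $J$ is replaced by $I+J$.
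For odd $p$ we also need a lemma.

\begin{lemma}\label{lem:products}
Let $p$ be odd and let $I$ be an ideal of $A$.
\begin{itemize}
\item[(a)] If $n\in\NN$ and $I\not\subseteq\fq_n$, then $I$ contains a product of copies of $\fb$ and $\fq_{n+1}$.
\item[(b)] $I$ contains a power of $\fb$ if and only if $I\not\subseteq\fq_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (a) by induction, the case $n=0$ being Theorem~\ref{thm:large}(b). Let $n\geq 1$.
By the case $n=0$, $I$ contains a product of copies of $\fb$ and $I+\fq_1$, so we may assume that $\fq_1\subseteq I$.
Let $I'$ be the ideal generated by the entries of the matrices in $\Phi(I)$. By Lemma~\ref{lem:shift}, $I'\not\subseteq\fq_{n-1}$.
As $\fq_{n-1}$ is a prime not containing $\fb$, we have $\fb I'\fb\not\subseteq\fq_{n-1}$, and by induction $\fb I'\fb$ contains a product of copies of $\fb$ and $\fq_n$. Now
\[\Phi(I)\supseteq M_2(\fb)\Phi(I)M_2(\fb)=M_2(\fb I'\fb),\]
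while $\Phi(\fb^2)\subseteq M_2(\fb)$ and $\Phi(\fq_{n+1})\subseteq M_2(\fq_n)$.
So $\Phi(I)$ contains the image of a product of copies of $\fb$ and $\fq_{n+1}$. Since $\ker\Phi\subseteq I$, this proves (a).

For (b), the prime $\fq_\infty$ contains no power of $\fb$.
Conversely, let $\theta\in I\setminus\fq_\infty$, and choose $n\geq 1$ such that $\Phi^n(\theta)$ is a nonzero matrix over $\kk$. By \eqref{iterate},
\[\Phi^n(I)\supseteq M_{2^n}(\fb^{2^n})\,\Phi^n(\theta)\,M_{2^n}(\fb^{2^n})=M_{2^n}(\fb^{2^{n+1}}),\]
and this contains the image of a power of $\fb$. Thus $I+\fq_n$ contains a power of $\fb$.
By (a), $I$ contains a product of copies of $\fb$ and $I+\fq_n$, and so it contains a power of $\fb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
By Theorem~\ref{ithm1}, the primes of $A$ form one or two well-ordered chains and are all contained in $\fp_\infty$. This gives the first statement.

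Suppose that $I$ is finitely generated. We may assume that $I\neq 0$, as $(0)$ is prime.
There is a least $m\in\NN$ with $I\subseteq\fp_m$.
For $j<m$, Theorem~\ref{thm:large}(a) applied to $A/\fp_j\cong\sP$ shows that $I+\fp_j$ contains a power of $\fp_{j+1}$.
Hence $I+\fp_0$ contains a power of $\fp_m$. If $p=2$ then $\fp_0=(0)$ and we are done.

Let $p$ be odd, so that $\fp_0=\fb$.
If $I\not\subseteq\fq_\infty$, then $I$ contains a power of $I+\fb$ by Lemma~\ref{lem:products}(b), and thus a power of $\fp_m$.
Otherwise there is a least $n\in\NN$ with $I\subseteq\fq_n$, and $n\geq 1$.
By Lemma~\ref{lem:products}(a), $I$ contains a product of copies of $I+\fb$ and $\fq_n$, and thus a product of copies of $\fp_m$ and $\fq_n$.
In both cases $I$ contains a product of primes which contain $I$, and hence a power of $\sqrt I$.
\end{proof}

We end by applying these results to a single Steenrod operation.

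\begin{corollary}\label{cor:digits}
Let $r\geq 1$, and let $p^n$ be the largest power of $p$ dividing $r$.
\begin{itemize}
\item[(a)] If $p=2$, then $(\Sq^r)$ contains a power of $(\Sq^1,\Sq^2,\dots,\Sq^{2^n})$.
\item[(b)] If $p$ is odd and all base $p$ digits of $r$ are $0$ or $1$, then $(P^r)$ contains a power of $(\beta,P^1,P^p,\dots,P^{p^n})$.
\item[(c)] If $p$ is odd and some base $p$ digit of $r$ exceeds $1$, then $(P^r)$ contains no power of $(\beta)$.
\end{itemize}
\end{corollary}
\begin{proof}
The least $m$ with $P^r\in\fp_m$ is $n+1$, so (a) follows from Theorem~\ref{thm:radical}.
For odd $p$, by Theorem~\ref{thm:radical} and Lemma~\ref{lem:products}(b) it suffices to show that $P^r\notin\fq_\infty$ if and only if all digits of $r$ are at most $1$.
We prove this for both $P^r$ and $\beta P^r$ by induction on $r\geq 0$. For $r=0$ it holds because $1,\beta\notin\fq_\infty$.
For $r\geq 1$, write $r=ps+r_0$ with $0\leq r_0<p$.
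By \eqref{values}, the matrices $\Phi(P^r)$ and $\Phi(\beta P^r)=e_{21}\Phi(P^r)$ vanish if $r_0\geq 2$. If $r_0\leq 1$, they are nonzero and all their nonzero entries equal $\beta^{r_0}P^s$.
The claim now follows from Lemma~\ref{lem:shift}.
\end{proof}

\end{document}
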